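\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[The relative bicentralizer flow]{An elementary construction \\ of the relative bicentralizer flow}
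\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N \subset M$ be an inclusion of $\sigma$-finite von Neumann algebras with expectation, where $N$ is a type $\III_1$ factor. Ando, Haagerup, Houdayer and Marrakchi proved that the relative bicentralizer $\rB(N \subset M, \varphi)$ carries a canonical flow and that the resulting system does not depend on $\varphi$. We give a short proof of their theorem that uses no ultraproducts. The flow and the change of state come from a single strong limit in $M$. The Connes--St\o rmer transitivity theorem is not assumed: we deduce it from the definition of type $\III_1$ by differentiating twice along a unitary orbit.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $N \subset M$ be $\sigma$-finite von Neumann algebras and let $\rE_N : M \to N$ be a faithful normal conditional expectation. Given a faithful state $\varphi \in N_*$, write $\AC(N, \varphi)$ for the algebra of bounded sequences $(a_n)_n$ in $N$ such that $\|a_n \varphi - \varphi a_n\| \to 0$. The elements of $M$ that asymptotically commute with all these sequences form the \emph{relative bicentralizer}
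$$\rB(N \subset M, \varphi) = \left\{ x \in M \mid a_n x - x a_n \to 0 \text{ strongly for all } (a_n)_n \in \AC(N, \varphi) \right\}.$$
For $N = M$, this algebra was introduced by Connes in his work on the amenable type $\III_1$ factor (see \cite{Ha87}). He noticed that on a type $\III_1$ factor, different states have canonically isomorphic bicentralizers.

Ando, Haagerup, Houdayer and Marrakchi \cite{AHHM18} extended this isomorphism to inclusions and discovered a canonical flow on $\rB(N \subset M, \varphi)$. Marrakchi determined the fixed points of this flow \cite{Ma18, Ma23, Ma26}, and it is central to the solution of Connes' bicentralizer problem by Houdayer and Marrakchi \cite{HM26} (see also \cite{OA26} for the relative conjecture). Our purpose is to give a simpler proof of the theorem that constructs it, namely \cite[Theorem A]{AHHM18}.

We denote by $\rE^\varphi_{N' \cap M}$ the conditional expectation of $M$ onto $N' \cap M$ that preserves $\varphi \circ \rE_N$.\footnote{It sends $x \in N$ to $\varphi(x)1$, and this is how it is described in the statement of \cite[Theorem A]{AHHM18}. That property alone need not determine it: when $N' \cap M = \C 1$, every normal state extending $\varphi$ has it. The state preserving expectation is the one used in \cite[Section 3]{AHHM18}.}

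\begin{letterthm}[Ando--Haagerup--Houdayer--Marrakchi]\label{thm:flow}
Let $N \subset M$ be as above, with $N$ a type $\III_1$ factor. In the following assertions, $\varphi, \psi, \chi \in N_*$ are arbitrary faithful states.
\begin{itemize}
\item[$(\rm i)$] There is a unique isomorphism $\beta_{\psi, \varphi} : \rB(N \subset M, \varphi) \to \rB(N \subset M, \psi)$ such that
$$a_n x - \beta_{\psi, \varphi}(x) a_n \to 0 \quad \ast\text{-strongly}$$
whenever $x \in \rB(N \subset M, \varphi)$ and $(a_n)_n \in \ell^\infty(\N, N)$ satisfies $\|a_n \varphi - \psi a_n\| \to 0$.

\item[$(\rm ii)$] There is a unique action $\beta^\varphi : \R^*_+ \curvearrowright \rB(N \subset M, \varphi)$ such that
$$a_n x - \beta^\varphi_\lambda(x) a_n \to 0 \quad \ast\text{-strongly}$$
whenever $x \in \rB(N \subset M, \varphi)$, $\lambda > 0$ and $(a_n)_n \in \ell^\infty(\N, N)$ satisfies $\|a_n \varphi - \lambda \varphi a_n\| \to 0$. This action is a flow, that is, it is continuous for the $u$-topology.

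\item[$(\rm iii)$] The relations $\beta_{\chi, \psi} \circ \beta_{\psi, \varphi} = \beta_{\chi, \varphi}$ and $\beta^\psi_\lambda \circ \beta_{\psi, \varphi} = \beta_{\psi, \varphi} \circ \beta^\varphi_\lambda$ hold for all $\lambda > 0$.

\item[$(\rm iv)$] On $\rB(N \subset M, \varphi)$, the maps $\rE^\psi_{N' \cap M} \circ \beta_{\psi, \varphi}$ and $\rE^\varphi_{N' \cap M} \circ \beta^\varphi_\lambda$, $\lambda > 0$, all coincide with $\rE^\varphi_{N' \cap M}$.
\end{itemize}
\end{letterthm}

The proof in \cite{AHHM18} starts from the Connes--St\o rmer transitivity theorem and from the theory of Ocneanu and Groh--Raynaud ultrapowers \cite{AH14}. It uses that $N^\omega$ has a strictly homogeneous state space and that the centralizer of $\varphi^\omega$ is a $\II_1$ factor. The maps $\beta_{\psi, \varphi}$ and $\beta^\varphi_\lambda$ are built separately with values in $M^\omega$, and a commuting square of iterated ultrapowers shows that these values lie in $M$. The description through $N^\omega$ remains in use in recent work (see \cite[Section 2]{Ma26}).

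We use none of this ultrapower theory, and we make a single construction. For faithful positive functionals $\varphi, \psi \in N_*$ of arbitrary masses, we show that
$$\beta_{\psi, \varphi}(x) = \lim_{n \to \infty} \sum_{j = 1}^k v_{j, n} \, x \, v_{j, n}^*$$
exists in $M$ as soon as the elements $v_{j,n} \in N$ satisfy $\sum_j v_{j, n} v_{j, n}^* = 1$ and $\|v_{j, n} \varphi - \psi v_{j, n}\| \to 0$. Such elements are read off from a row of a rectangular unitary matrix over $N$, so no comparison of projections in a centralizer is needed. Invariance of the state follows by counting the rows and the columns of this matrix. The flow is $\beta^\varphi_\lambda = \beta_{\lambda \varphi, \varphi}$.

The expression $\sum_j v_j x v_j^*$, the computation showing that it intertwines, and the use of a diagonal sequence for continuity are adapted from \cite{AHHM18}. For two states and $k = 1$, the underlying idea is Connes' (compare \cite[Section 1]{Ha87}). Bicentralizers attached to weights rather than states, and the case where $N$ is not a factor, are studied in \cite{Ma23}.

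\subsection*{Transitivity by a variational argument}
The unitary matrices just mentioned come from the transitivity theorem \cite{CS78} (see also \cite{HS90}). Since that theorem holds a real part of the difficulty, we prove it too.

\begin{letterthm}[Connes--St\o rmer]\label{thm:transitivity}
Let $N$ be a $\sigma$-finite type $\III_1$ factor and let $\varphi, \psi \in N_*$ be faithful states. Then $\inf_{u \in \cU(N)} \|u \varphi u^* - \psi\| = 0$.
\end{letterthm}

The original proof extracts small partial isometries that almost intertwine the two states and assembles them by a maximality argument. Both steps can be avoided. We represent $\varphi$ and $\psi$ by vectors in the standard form. After a small perturbation, the second vector has a nearest point in the closed unitary orbit of the first. The first variation shows that the perturbed vector and its nearest point commute. The second variation and the type $\III_1$ assumption then force them to be proportional.

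For Hermitian matrices, this is a classical way to compute the distance between unitary orbits. The perturbation is an instance of the density of points admitting a nearest point \cite{St63}, which we prove by the iteration of Borwein and Preiss \cite{BP87}. The commutator norms $\|b\xi - \xi b\|$ and spectral arguments like Lemma \ref{lem:spectral} are already present in \cite{CS78}. We do not know of an earlier variational proof of Theorem \ref{thm:transitivity}.

Thus, the proof of Theorem \ref{thm:flow} relies only on the textbook modular theory recalled in Section \ref{sec:prelim}. No separability is assumed.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

For a $\sigma$-finite von Neumann algebra $N$, let $\cF(N)$ be the set of faithful positive elements of $N_*$. Our conventions are $(a \varphi b)(x) = \varphi(b x a)$ and $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. If $\varphi \in \cF(N)$, the norm $\| \cdot \|_\varphi$ induces the strong topology on the unit ball of $N$, and the unit ball is complete for it.

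\subsection{Standard form}
The following facts about the standard form $(N, \rL^2(N), J, \rL^2(N)^+)$ can be found in \cite{Ha75} or \cite[Chapter IX]{Ta03}. Put $\xi a = J a^* J \xi$. The cone $\rL^2(N)^+$ is self-dual, pointwise fixed by $J$ and stable under the maps $\xi \mapsto a \xi a^*$, $a \in N$. Every $\rho \in N_*^+$ is the vector functional of a unique $\xi_\rho \in \rL^2(N)^+$.

If $\rho$ is faithful, then $\xi_\rho$ is cyclic and separating, $N \xi_\rho$ is a core for $\Delta_\rho^{1/2}$, and
\begin{equation}\label{eq:modular}
\Delta_\rho^{1/2} a \xi_\rho = \xi_\rho a \quad (a \in N), \qquad \Delta_\rho^{1/4} N^+ \xi_\rho \subset \rL^2(N)^+.
\end{equation}
The centralizer $N_\rho$, that is, the fixed point algebra of the modular group $\sigma^\rho$, consists of the elements $a \in N$ such that $a \xi_\rho = \xi_\rho a$.

\subsection{Modular spectrum}
Let $\rho \in \cF(N)$. The Arveson spectrum $\spec(a) \subset \R$ of $a \in N$ for the action $\sigma^\rho$ is the support of the spectral measure of $\log \Delta_\rho$ at $a \xi_\rho$. We use its basic properties (see \cite{Co73} or \cite[Chapter XI]{Ta03}):
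\begin{itemize}
\item $\spec(\sigma^\rho_t(a)) = \spec(a)$, and $\spec(ab) \subset \spec(a) + \spec(b)$ when both spectra are compact;
\item for every $\varepsilon > 0$, the elements whose spectrum has diameter at most $\varepsilon$ span a $\sigma$-weakly dense subspace of $N$;
\item every open set meeting the spectrum of $\log \Delta_\rho$ contains $\spec(a)$ for some $a \neq 0$.
\end{itemize}
If $N$ is a $\sigma$-finite type $\III_1$ factor, then by definition $\log \Delta_\rho$ has spectrum $\R$ for every $\rho \in \cF(N)$. Moreover, as in any $\sigma$-finite type $\III$ factor, all nonzero projections of $N$ are equivalent.

\begin{lem}\label{lem:spectral}
Let $N$ be a $\sigma$-finite type $\III_1$ factor, $\rho \in \cF(N)$ and $p, q \in N_\rho$ nonzero projections. For every $\delta > 0$, there is $a \in qNp$ such that $\|a \xi_\rho\| = 1$ and $\|a \xi_\rho - \xi_\rho a\| \leq \delta$.
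\end{lem}

\begin{proof}
Put $\varepsilon = \log(1 + \delta)$. Since $N$ is a factor, $qNp \neq 0$. Cutting elements of small spectrum by $q$ and $p$, we find $r \in \R$ and a nonzero $b \in qNp$ with $\spec(b) \subset [r - \varepsilon, r + \varepsilon]$. The supremum $e$ of the right supports of the elements $\sigma^\rho_t(b)$, $t \in \R$, lies in $N_\rho$, and $0 \neq e \leq p$. The restriction of $\sigma^\rho$ to $eNe \cong N$ is the modular group of $\rho|_{eNe}$, so there is a nonzero $c \in eNe$ with $\spec(c) \subset [-r - \varepsilon, -r + \varepsilon]$.

As $ec \neq 0$, the element $a = \sigma^\rho_t(b) c \in qNp$ is nonzero for some $t$. Since $\spec(a) \subset [-2\varepsilon, 2\varepsilon]$, we have $\|a \xi_\rho - \xi_\rho a\| = \|(1 - \Delta_\rho^{1/2}) a \xi_\rho\| \leq \delta \|a \xi_\rho\|$. It remains to normalize $a$.
\end{proof}

\subsection{Asymptotic intertwiners}\label{subsec:intertwiners}
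Let $N \subset M$ and $\rE_N$ be as in the introduction. We extend every $\varphi \in \cF(N)$ to $M$ as $\varphi \circ \rE_N$, keeping the same letter, and we view $M \subset \ell^\infty(\N, M)$ as the constant sequences. For $\varphi, \psi \in \cF(N)$, put
$$\cI(\psi, \varphi) = \left\{ a = (a_n)_n \in \ell^\infty(\N, N) \mid \|a_n \varphi - \psi a_n\| \to 0 \right\}.$$
It is immediate that $\cI(\psi, \varphi)^* = \cI(\varphi, \psi)$ and $\cI(\chi, \psi) \, \cI(\psi, \varphi) \subset \cI(\chi, \varphi)$. Since $\rE_N$ is $N$-bimodular,
\begin{equation}\label{eq:cyclic}
\varphi(y_n a_n) - \psi(a_n y_n) \to 0 \quad \text{for all } a \in \cI(\psi, \varphi), \ y \in \ell^\infty(\N, M).
\end{equation}

For $y, z \in \ell^\infty(\N, M)$, write $y \sim z$ if $y_n - z_n \to 0$ strongly. This relation is preserved by left multiplication by $\ell^\infty(\N, M)$ and by right multiplication by $M$. It is also preserved by right multiplication by any $a \in \cI(\psi, \varphi)$. Indeed, if $z \sim 0$, then \eqref{eq:cyclic} and the Cauchy--Schwarz inequality give
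$$\|z_n a_n\|_\varphi^2 = \psi(a_n a_n^* z_n^* z_n) + o(1) \to 0.$$
These three rules will be used without further mention. For $\varphi \in \cF(N)$, we set
$$\rB_\varphi = \left\{ x \in M \mid xa \sim ax \text{ for all } a \in \cI(\varphi, \varphi) \right\},$$
so that $\rB_\varphi = \rB(N \subset M, \varphi)$ when $\varphi$ is a state.

For completeness, we recall why the algebra $\rB_\varphi$ is a von Neumann algebra. The $\mathrm{C}^*$-algebra $\cI(\varphi, \varphi)$ is spanned by its unitaries $u$, so $x \in \rB_\varphi$ if and only if $u x u^* \sim x$ for all of them. By \eqref{eq:cyclic}, $\|u_n z u_n^*\|_\varphi \to \|z\|_\varphi$ for every $z \in M$. Hence $\rB_\varphi$ is $\| \cdot \|_\varphi$-closed in $M$, and thus strongly closed. If $x \in \rB_\varphi$, then $u_n x^* u_n^* \to x^*$ weakly and $\|u_n x^* u_n^*\|_\varphi \to \|x^*\|_\varphi$. The convergence is therefore strong, and $x^* \in \rB_\varphi$.

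\section{Unitary orbits of states}

In this section, $N$ is a $\sigma$-finite type $\III_1$ factor and we prove Theorem \ref{thm:transitivity}. Inner products between vectors of $\rL^2(N)^+$ are real and nonnegative. The first lemma produces a maximum and the second one exploits it.

\begin{lem}\label{lem:maximum}
Let $\cO \subset \rL^2(N)^+$ be a nonempty closed set of unit vectors, $\eta_0 \in \rL^2(N)^+$ and $\varepsilon > 0$. There is $\eta \in \eta_0 + \rL^2(N)^+$ with $\|\eta - \eta_0\| \leq \varepsilon$ such that $\langle \, \cdot \, , \eta \rangle$ attains its supremum on $\cO$.
\end{lem}

\begin{proof}
Put $\varepsilon_n = 2^{-n} \varepsilon$. For $n \geq 1$, choose inductively $\xi_n \in \cO$ such that
\begin{equation}\label{eq:almost}
\langle \xi' - \xi_n, \eta_{n - 1} \rangle \leq \varepsilon_n^3 \quad \text{for all } \xi' \in \cO,
\end{equation}
and put $\eta_n = \eta_{n - 1} + \varepsilon_n \xi_n$. Adding \eqref{eq:almost} at step $n$ with $\xi' = \xi_{n + 1}$ and at step $n + 1$ with $\xi' = \xi_n$, we get
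$$\tfrac12 \varepsilon_n \|\xi_n - \xi_{n + 1}\|^2 = \langle \xi_n - \xi_{n + 1}, \eta_n - \eta_{n - 1} \rangle \leq 2 \varepsilon_n^3.$$
Thus $\|\xi_n - \xi_{n + 1}\| \leq 2 \varepsilon_n$, and $(\xi_n)_n$ converges to some $\xi \in \cO$. Let $\eta = \eta_0 + \sum_{n \geq 1} \varepsilon_n \xi_n$. In the limit, \eqref{eq:almost} says that $\xi$ maximizes $\langle \, \cdot \, , \eta \rangle$ on $\cO$.
\end{proof}

\begin{lem}\label{lem:variation}
Let $\xi, \eta \in \rL^2(N)^+$ be such that $\zeta = \xi + \eta$ is separating for $N$ and
$$\langle u \xi u^*, \eta \rangle \leq \langle \xi, \eta \rangle \quad \text{for all } u \in \cU(N).$$
Then $\xi = c \zeta$ for some $c \in [0, 1]$.
\end{lem}

\begin{proof}
Write $\zeta = \xi_\rho$ with $\rho \in \cF(N)$. For $b = b^* \in N$, consider the bounded self-adjoint operator $D_b = b - JbJ$. The real function
$$t \mapsto \langle \exp(\ri t b) \, \xi \exp(-\ri t b), \eta \rangle = \langle \exp(\ri t D_b) \xi, \eta \rangle$$
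has a maximum at $0$. Its first two derivatives give $\langle D_b \xi, \eta \rangle = 0$ and $\langle D_b \xi, D_b \eta \rangle \geq 0$. By the Cauchy--Schwarz inequality, the same reasoning applies with $\xi$ in place of $\eta$, so $\langle D_b \xi, \xi \rangle = 0$. Since $\zeta = \xi + \eta$, it follows that
\begin{equation}\label{eq:variations}
\langle D_b \zeta, \xi \rangle = 0 \qquad \text{and} \qquad \|D_b \xi\| \leq \|D_b \zeta\|.
\end{equation}

By linearity and \eqref{eq:modular}, the first relation reads $\langle \Delta_\rho^{1/2} a \zeta, \xi \rangle = \langle a \zeta, \xi \rangle$ for all $a \in N$. As $N \zeta$ is a core, $\Delta_\rho^{1/2}$ fixes $\xi$, and hence also $\eta$. For $a \in N^+$, we deduce that $\langle a \zeta, \xi \rangle = \langle \Delta_\rho^{1/4} a \zeta, \xi \rangle \geq 0$, and likewise $\langle a \zeta, \eta \rangle \geq 0$. So the functional $a \mapsto \langle a \zeta, \xi \rangle$ lies between $0$ and $\rho$. It is therefore of the form $a \mapsto \langle a \zeta, h' \zeta \rangle$ with $h' \in N'$ and $0 \leq h' \leq 1$, which means that $\xi = h' \zeta$. Put $h = J h' J \in N$. Since $J$ fixes $\xi$ and $\zeta$, we obtain
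$$\xi = \zeta h = h \zeta, \qquad h \in N_\rho, \qquad 0 \leq h \leq 1.$$

Suppose that $h$ is not a scalar. Choose $0 < r < s < 1$ such that the orthogonal projections $p = 1_{[0, r]}(h)$ and $q = 1_{[s, 1]}(h)$ are nonzero. Given $\delta > 0$, take $a \in qNp$ as in Lemma \ref{lem:spectral} and put $b = a + a^*$. Since $a^* \zeta - \zeta a^* = -J(a \zeta - \zeta a)$, we have $\|D_b \zeta\| \leq 2 \delta$. Since $p$ and $q$ commute with $\zeta$ and $\xi$, and $qbp = a$, we have
$$q (D_b \xi) p = a \xi - \xi a = (a \zeta) h - h (\zeta a).$$
Now $a \zeta = (a \zeta) p$ gives $\|(a \zeta) h\| \leq r$, while $\zeta a = q (\zeta a)$ gives $\|h (\zeta a)\| \geq s \|\zeta a\| \geq s(1 - \delta)$. The second relation in \eqref{eq:variations} yields $s(1 - \delta) - r \leq 2 \delta$, which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitivity}]
Let $\cO$ be the norm closure of $\{u \xi_\varphi u^* \mid u \in \cU(N)\}$ and let $\varepsilon > 0$. Lemma \ref{lem:maximum} with $\eta_0 = \xi_\psi$ provides a vector $\eta$ and a point $\xi \in \cO$ at which $\langle \, \cdot \, , \eta \rangle$ is maximal. The vector $\zeta = \xi + \eta$ belongs to $\xi_\psi + \rL^2(N)^+$. It is separating: if a projection $e \in N$ satisfies $e \zeta = 0$, then
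$$0 = \langle e \zeta e, \xi_\psi \rangle \geq \langle e \xi_\psi e, \xi_\psi \rangle = \|\Delta_\psi^{1/4} e \xi_\psi\|^2,$$
so $e = 0$. Since $\cO$ is stable under unitary conjugation, Lemma \ref{lem:variation} applies and gives $\eta = \|\eta\| \xi$. Hence
$$\|\xi - \xi_\psi\| \leq \big| 1 - \|\eta\| \big| + \|\eta - \xi_\psi\| \leq 2 \varepsilon.$$
As $\varepsilon$ is arbitrary, $\xi_\psi \in \cO$. Finally, the vector state of $u \xi_\varphi u^*$ is $u \varphi u^*$, so that $\|u \varphi u^* - \psi\| \leq 2 \|u \xi_\varphi u^* - \xi_\psi\|$.
\end{proof}

\section{Construction of the relative bicentralizer flow}

In this section, $N \subset M$ is as in Theorem \ref{thm:flow} and we use the notation of Subsection \ref{subsec:intertwiners}. Rectangular matrices allow us to compare functionals of different masses.

\begin{lem}\label{lem:matrix}
Let $k, l \geq 1$ be integers and let $\varphi, \psi_1, \dots, \psi_l \in \cF(N)$ satisfy $\sum_i \psi_i(1) = k \varphi(1)$. There are $u_{ij} \in \cI(\psi_i, \varphi)$, for $1 \leq i \leq l$ and $1 \leq j \leq k$, such that
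$$\sum_j u_{ij} u_{ij}^* = 1 \ \text{ for all } i \qquad \text{and} \qquad \sum_i u_{ij}^* u_{ij} = 1 \ \text{ for all } j.$$
\end{lem}

\begin{proof}
Choose isometries $s_1, \dots, s_k, t_1, \dots, t_l \in N$ with $\sum_j s_j s_j^* = \sum_i t_i t_i^* = 1$. The functionals $\Phi = \sum_j s_j \varphi s_j^*$ and $\Psi = \sum_i t_i \psi_i t_i^*$ are faithful and have the same mass. By Theorem \ref{thm:transitivity}, there is a unitary $w \in \cI(\Psi, \Phi)$. Since $s_j \varphi = \Phi s_j$ and $t_i \psi_i = \Psi t_i$, we can take $u_{ij} = t_i^* w s_j$.
\end{proof}

Let us call \emph{frame} for $(\psi, \varphi)$ a finite family $v_1, \dots, v_k \in \cI(\psi, \varphi)$ such that $\sum_j v_j v_j^* = 1$. A frame of length $k$ exists whenever $k \varphi(1) > \psi(1)$. Indeed, apply Lemma \ref{lem:matrix} with $l = 2$, $\psi_1 = \psi$ and $\psi_2$ a suitable multiple of $\psi$, and take the first row. Multiplying on the right by $v_j^*$ and summing over $j$, we obtain a cancellation rule: for $y, z \in \ell^\infty(\N, M)$,
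\begin{equation}\label{eq:cancel}
ya \sim za \ \text{ for all } a \in \cI(\psi, \varphi) \quad \Rightarrow \quad y \sim z.
\end{equation}

\begin{prop}\label{prop:transport}
Let $\varphi, \psi \in \cF(N)$. For every $x \in \rB_\varphi$, there is a unique $\beta_{\psi, \varphi}(x) \in M$ such that
\begin{equation}\label{eq:intertwine}
\beta_{\psi, \varphi}(x) \, a \sim a x \quad \text{for all } a \in \cI(\psi, \varphi).
\end{equation}
These maps have the following properties.
\begin{itemize}
\item[$(\rm a)$] $\beta_{\psi, \varphi}$ is a $\ast$-isomorphism of $\rB_\varphi$ onto $\rB_\psi$ that fixes $N' \cap M$ pointwise, and $\beta_{\chi, \psi} \circ \beta_{\psi, \varphi} = \beta_{\chi, \varphi}$ for all $\chi \in \cF(N)$.
\item[$(\rm b)$] If $\psi_n \in \cF(N)$ and $\|\psi_n - \psi\| \to 0$, then $\beta_{\psi_n, \varphi}(x) \to \beta_{\psi, \varphi}(x)$ strongly for all $x \in \rB_\varphi$.
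\item[$(\rm c)$] $\psi(\beta_{\psi, \varphi}(x)) / \psi(1) = \varphi(x) / \varphi(1)$ for all $x \in \rB_\varphi$.
\end{itemize}
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:cancel}. For existence, take any frame $v_1, \dots, v_k$ for $(\psi, \varphi)$ and put $y = \sum_j v_j x v_j^* \in \ell^\infty(\N, M)$. If $a \in \cI(\psi, \varphi)$, then $v_j^* a \in \cI(\varphi, \varphi)$, so
$$ya = \sum_j v_j \, x \, (v_j^* a) \sim \sum_j v_j (v_j^* a) \, x = ax.$$
Given any integers $m(n) \geq n$, the reindexed sequences $(v_{j, m(n)})_n$ again form a frame. Hence $y' = (y_{m(n)})_n$ also satisfies $y' a \sim ax$ for all $a \in \cI(\psi, \varphi)$, and \eqref{eq:cancel} gives $\|y_{m(n)} - y_n\|_\varphi \to 0$. Since the integers $m(n)$ are arbitrary, the bounded sequence $(y_n)_n$ is Cauchy for $\| \cdot \|_\varphi$. Its strong limit satisfies \eqref{eq:intertwine}. We have thus shown that for every frame,
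\begin{equation}\label{eq:formula}
\beta_{\psi, \varphi}(x) = \lim_n \sum_j v_{j, n} \, x \, v_{j, n}^* \quad \text{strongly}.
\end{equation}

$(\rm a)$ Write $\beta = \beta_{\psi, \varphi}$. By \eqref{eq:formula}, read as a weak limit, $\beta$ is linear and $\ast$-preserving and fixes $N' \cap M$. Let $x, x' \in \rB_\varphi$, $a \in \cI(\psi, \varphi)$ and $b \in \cI(\chi, \psi)$. By \eqref{eq:intertwine},
$$\beta(x) \beta(x') a \sim \beta(x) a x' \sim a x x' \qquad \text{and} \qquad \beta_{\chi, \varphi}(x) \, b a \sim b a x \sim b \beta(x) a.$$
The first relation shows that $\beta$ is multiplicative. Cancelling $a$ in the second one gives
$$\beta_{\chi, \varphi}(x) \, b \sim b \, \beta(x) \quad \text{for all } b \in \cI(\chi, \psi).$$
For $\chi = \psi$, this says that $\beta(x) \in \rB_\psi$. For general $\chi$, it then says that $\beta_{\chi, \varphi}(x) = \beta_{\chi, \psi}(\beta(x))$. Since $\beta_{\varphi, \varphi} = \id$ and $\beta_{\psi, \psi} = \id$, the map $\beta_{\varphi, \psi}$ is the inverse of $\beta$.

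$(\rm b)$ Fix $x \in \rB_\varphi$ and $k$ with $k \varphi(1) > \sup_n \psi_n(1)$. For each $n$, apply \eqref{eq:formula} to a frame of length $k$ for $(\psi_n, \varphi)$. A term of large enough index gives $v_{1, n}, \dots, v_{k, n} \in N$ with $\sum_j v_{j, n} v_{j, n}^* = 1$ and
$$\max_j \|v_{j, n} \varphi - \psi_n v_{j, n}\| \leq 2^{-n}, \qquad \Big\| \beta_{\psi_n, \varphi}(x) - \sum_j v_{j, n} \, x \, v_{j, n}^* \Big\|_\varphi \leq 2^{-n}.$$
As $\psi_n \to \psi$, the sequences $(v_{j, n})_n$ form a frame for $(\psi, \varphi)$. We conclude by \eqref{eq:formula}.

$(\rm c)$ By $(\rm b)$, applied to scalar multiples of $\psi$, we may assume that $\psi(1) / \varphi(1)$ is a rational number $k/l$. Apply Lemma \ref{lem:matrix} with $\psi_1 = \dots = \psi_l = \psi$. Each of the $l$ rows of $(u_{ij})$ is a frame for $(\psi, \varphi)$, so \eqref{eq:formula} and \eqref{eq:cyclic} give
\[
l \, \psi(\beta_{\psi, \varphi}(x)) = \lim_n \sum_{i, j} \psi(u_{ij, n} \, x \, u_{ij, n}^*) = \lim_n \sum_{i, j} \varphi(x \, u_{ij, n}^* u_{ij, n}) = k \, \varphi(x). \qedhere
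\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
$(\rm i)$ In view of Proposition \ref{prop:transport}, we only have to check that the convergence in \eqref{eq:intertwine} is $\ast$-strong. We do so for arbitrary $\varphi, \psi \in \cF(N)$. Applying \eqref{eq:intertwine} for $\beta_{\varphi, \psi}$ to $\beta_{\psi, \varphi}(x)^* \in \rB_\psi$ and $a^* \in \cI(\varphi, \psi)$ gives $x^* a^* \sim a^* \beta_{\psi, \varphi}(x)^*$. This is the required convergence of the adjoints.

$(\rm ii)$ For all $\varphi, \psi \in \cF(N)$ and $\mu > 0$, we have $\cI(\mu \psi, \mu \varphi) = \cI(\psi, \varphi)$. Therefore
\begin{equation}\label{eq:scale}
\rB_{\mu \varphi} = \rB_\varphi \qquad \text{and} \qquad \beta_{\mu \psi, \mu \varphi} = \beta_{\psi, \varphi}.
\end{equation}
From now on, $\varphi$ and $\psi$ are states. Put $\beta^\varphi_\lambda = \beta_{\lambda \varphi, \varphi}$. This is an automorphism of $\rB_\varphi$. By Proposition \ref{prop:transport} and the previous paragraph, it has the stated property and is determined by it. By \eqref{eq:scale},
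$$\beta^\varphi_\lambda \circ \beta^\varphi_\mu = \beta_{\lambda \mu \varphi, \mu \varphi} \circ \beta_{\mu \varphi, \varphi} = \beta^\varphi_{\lambda \mu}.$$
By Proposition \ref{prop:transport}$(\rm c)$, this action preserves $\varphi|_{\rB_\varphi}$. For $x \in \rB_\varphi$, we thus have $(x \varphi) \circ \beta^\varphi_\lambda = \beta^\varphi_{1/\lambda}(x) \varphi$ in $(\rB_\varphi)_*$. This depends norm continuously on $\lambda$, by Proposition \ref{prop:transport}$(\rm b)$ and the inequality $\|z \varphi\| \leq \|z\|_\varphi$. The functionals $x \varphi$ are norm dense in $(\rB_\varphi)_*$, so $\beta^\varphi$ is continuous for the $u$-topology.

$(\rm iii)$ The first relation is part of Proposition \ref{prop:transport}$(\rm a)$. The same item and \eqref{eq:scale} give
$$\beta^\psi_\lambda \circ \beta_{\psi, \varphi} = \beta_{\lambda \psi, \varphi} = \beta_{\lambda \psi, \lambda \varphi} \circ \beta_{\lambda \varphi, \varphi} = \beta_{\psi, \varphi} \circ \beta^\varphi_\lambda.$$

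$(\rm iv)$ Put $\beta = \beta_{\lambda \psi, \varphi}$. It fixes $N' \cap M$, and $\psi \circ \beta = \varphi$ on $\rB_\varphi$ by Proposition \ref{prop:transport}$(\rm c)$. Since $N$ is a factor, $\rE_N$ is scalar valued on $N' \cap M$, so $\varphi$ and $\psi$ agree there. For $x \in \rB_\varphi$ and $z \in N' \cap M$, we obtain
$$\psi(z \beta(x)) = \psi(\beta(zx)) = \varphi(zx) = \varphi\big(z \, \rE^\varphi_{N' \cap M}(x)\big) = \psi\big(z \, \rE^\varphi_{N' \cap M}(x)\big).$$
Hence $\rE^\psi_{N' \cap M}(\beta(x)) = \rE^\varphi_{N' \cap M}(x)$. The two assertions of $(\rm iv)$ are the cases $\lambda = 1$ and $\psi = \varphi$.
\end{proof}

\begin{thebibliography}{AHHM18}

\bibitem[AH14]{AH14} H.\ Ando, U.\ Haagerup, \emph{Ultraproducts of von Neumann algebras.} J.\ Funct.\ Anal.\ \textbf{266} (2014), 6842--6913.

\bibitem[AHHM18]{AHHM18} H.\ Ando, U.\ Haagerup, C.\ Houdayer, A.\ Marrakchi, \emph{Structure of bicentralizer algebras and inclusions of type $\III$ factors.} Math.\ Ann.\ \textbf{376} (2020), 1145--1194. arXiv:1804.05706.

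\bibitem[BP87]{BP87} J.M.\ Borwein, D.\ Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{303} (1987), 517--527.

\bibitem[Co73]{Co73} A.\ Connes, \emph{Une classification des facteurs de type $\III$.} Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{6} (1973), 133--252.

\bibitem[CS78]{CS78} A.\ Connes, E.\ St\o rmer, \emph{Homogeneity of the state space of factors of type $\III_1$.} J.\ Funct.\ Anal.\ \textbf{28} (1978), 187--196.

\bibitem[Ha75]{Ha75} U.\ Haagerup, \emph{The standard form of von Neumann algebras.} Math.\ Scand.\ \textbf{37} (1975), 271--283.

\bibitem[Ha87]{Ha87} U.\ Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\III_1$.} Acta Math.\ \textbf{158} (1987), 95--148.

\bibitem[HS90]{HS90} U.\ Haagerup, E.\ St\o rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights.} Adv.\ Math.\ \textbf{83} (1990), 180--262.

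\bibitem[HM26]{HM26} C.\ Houdayer, A.\ Marrakchi, \emph{The classification of flows on $\II_1$ factors and Connes' bicentralizer problem.} arXiv:2609.11462.

\bibitem[Ma18]{Ma18} A.\ Marrakchi, \emph{Full factors, bicentralizer flow and approximately inner automorphisms.} arXiv:1811.10253.

\bibitem[Ma23]{Ma23} A.\ Marrakchi, \emph{Kadison's problem for type $\III$ subfactors and the bicentralizer conjecture.} arXiv:2308.15163.

\bibitem[Ma26]{Ma26} A.\ Marrakchi, \emph{Kadison's problem and ergodicity of the bicentralizer flow.} arXiv:2606.23636.

\bibitem[OA26]{OA26} OpenAI, \emph{Expected amenable subalgebras preserving core commutants.} Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[St63]{St63} S.B.\ Stechkin, \emph{Approximation properties of sets in normed linear spaces.} Rev.\ Math.\ Pures Appl.\ \textbf{8} (1963), 5--18.

\bibitem[Ta03]{Ta03} M.\ Takesaki, \emph{Theory of operator algebras II.} Encyclopaedia of Mathematical Sciences \textbf{125}, Springer, Berlin, 2003.

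\end{thebibliography}

\end{document}
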